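\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Z{{\mathbb Z}}
\def\ee{\mathrm{e}}

\title{A short proof of the Derrida--Retaux exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Dagard, Derrida, Hu, Lifshits and Shi proved that, under a third moment
condition, the free energy of the Derrida--Retaux model is
$\exp(-(p-p_c)^{-1/2+o(1)})$ as $p\downarrow p_c$. We give a short and
self-contained proof. Both bounds come from the sign of a single expectation,
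which obeys an exact one-step identity. The argument also yields their two
theorems on initial laws with heavier tails.
\end{abstract}

\section{Introduction}

\subsection{The model and main results}

Fix an integer $m\ge 2$. Given a random variable $X$ with values in
$\Z_+:=\{0,1,2,\ldots\}$, put
\[
   X':=(\xi_1+\cdots+\xi_m-1)^+ ,
\]
where $\xi_1,\ldots,\xi_m$ are independent and distributed as $X$. The
Derrida--Retaux system starts from a $\Z_+$-valued $X_0$ of finite mean, and
$X_{n+1}$ has the law of $X_n'$. As $m\E(X_n)-1\le \E(X_{n+1})\le m\E(X_n)$,
the sequence $m^{-n}\E(X_n)$ is non-increasing and
$m^{-n}[\E(X_n)-\frac1{m-1}]$ is non-decreasing. Their common limit
$F_\infty$ is the \emph{free energy}, and
\begin{equation}\label{sandwich}
   m^nF_\infty\le \E(X_n)\le m^nF_\infty+1,\qquad n\ge 0 .
\end{equation}

Let $X_0^*$ be a positive integer-valued random variable of finite mean with
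$\P(X_0^*\ge2)>0$. We write $F_\infty(p)$ for the free energy when $X_0$
equals $X_0^*$ with probability $p$ and $0$ with probability $1-p$. Set
\[
   z(k):=(m-1)k-1,\qquad
   \mu:=\E[z(X_0^*)\,m^{X_0^*}]\in(0,\infty],\qquad
   p_c:=\frac1{1+\mu}\in[0,1).
\]
The transition was located by Collet, Eckmann, Glaser and Martin.

\medskip
\noindent{\bf Theorem A (\cite{CEGM}).}
{\it $F_\infty(p)>0$ if and only if $p>p_c$.}
\medskip

Derrida and Retaux~\cite{DR} arrived at the same recursion as a toy model for
depinning with strong disorder. They predicted that, when $p_c>0$, the
quantity $(p-p_c)^{1/2}\log(1/F_\infty(p))$ has a positive finite limit as
$p\downarrow p_c$. The prediction has been verified for some exactly solvable
variants \cite{HMP,AHM}, and \cite{DS} surveys the subject. For the model
above, the exponent $\frac12$ is the main theorem of Chen, Dagard, Derrida,
Hu, Lifshits and Shi~\cite{CDDHLS}. Our purpose is to give a simpler proof of
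it.

\begin{theorem}\label{t:main}
If $\E[(X_0^*)^3m^{X_0^*}]<\infty$, then
\[
   F_\infty(p)=\exp\Big(-\frac1{(p-p_c)^{1/2+o(1)}}\Big),\qquad p\downarrow p_c .
\]
More precisely, there are constants $c_1,c_2>0$ such that for all small
$\varepsilon>0$,
\begin{equation}\label{main}
   \exp\Big(-\frac{c_2\log(1/\varepsilon)}{\varepsilon^{1/2}}\Big)
   \le F_\infty(p_c+\varepsilon)\le
   \exp\Big(-\frac{c_1}{\varepsilon^{1/2}}\Big).
\end{equation}
\end{theorem}

The lower bound in \cite{CDDHLS} has $[\log(1/\varepsilon)]^{3/2}$ in place of
$\log(1/\varepsilon)$, so \eqref{main} is slightly sharper. We do not prove
the existence of the limit predicted in \cite{DR}.

The other two theorems of \cite{CDDHLS} concern initial laws such that
\begin{equation}\label{tail}
   \P(X_0^*=k)\sim c_0\,m^{-k}k^{-\alpha},\qquad k\to\infty,
\end{equation}
with $c_0>0$ and $2\le\alpha\le4$; the range $\alpha<2$ is treated by Hu and
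Shi~\cite{HS}. They follow from the same two propositions as
Theorem~\ref{t:main}.

\begin{theorem}\label{t:stable}
If \eqref{tail} holds with $2<\alpha\le4$, then
$F_\infty(p)=\exp(-(p-p_c)^{-\nu+o(1)})$ as $p\downarrow p_c$, where
$\nu:=\frac1{\alpha-2}$.
\end{theorem}

\begin{theorem}\label{t:two}
If \eqref{tail} holds with $\alpha=2$, then
$F_\infty(p)=\exp(-\ee^{(C+o(1))/p})$ as $p\downarrow p_c=0$, where
$C:=\frac1{(m-1)c_0}$.
\end{theorem}

\subsection{Description of the proof}

Theorem A says that the phase is decided by the sign of $\E[z(X_0)m^{X_0}]$.
We damp the function $z(k)m^k$ beyond the scale $1/q$, by setting
\begin{equation}\label{h}
   h_q(k):=z(k)\,m^k\,w_q(k),\qquad w_q(k):=(1+qk)(1-q)^k .
\end{equation}
The expansion of $w_q(k)$ in $q$ has no linear term. Under the third moment
condition, $\E\,h_q(X_0)$ therefore changes sign when $q$ is of order
$(p-p_c)^{1/2}$. We show that this sign tells, up to a logarithm, on which
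side of $1/q$ the number $\log(1/F_\infty)$ lies.

\emph{Upper bound.} The inequality $\E\,h_q(X_n)\le0$ passes from one
generation to the next, at the price of lowering $1/q$ by $8$. After about
$1/(8q)$ generations it still gives $\E(X_n)\le1$.

\emph{Lower bound.} If $\E\,h_q(X_n)$ is positive, each generation multiplies
it by at least $1/(1-q)$. A very small free energy, on the other hand, forces
$\P(X_n\ge k)\le 2m^{1-k}$ for a long range of $n$ and $k$, which leaves no
room for exponential growth. To stay within this range we cap the system at a
fixed level.

The ingredients have the following history. The quantity $-\E\,h_q(X_n)$ is
the function $\Delta_n(s)$, at $s=m(1-q)$, of Chen, Derrida, Hu, Lifshits and
Shi \cite[Section~7.1]{CDHLS}, whose work builds on \cite{CEGM}.
Lemma~\ref{l:identity} is their recursion for $\Delta_n$, and they too
estimate its quadratic term by the Cauchy--Schwarz inequality. They use it at
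criticality, and \cite{CDDHLS} adapts this to obtain the upper bound. Playing
geometric growth against the tail bound \eqref{apriori} is the method of the
proof of Theorem A in \cite[Section~3]{CDHLS}, where it is applied to another
functional. Truncations of the system appear in \cite{CDDHLS} and
\cite{Chen}.

Two things appear to be new. The first is that the recursion for $\Delta_n$
gives the \emph{lower} bound directly. This replaces the coupling with a
critical system, the counting of open paths and the moment estimates of
\cite[Sections~4--6]{CDDHLS}. The second is to let $q$ vary with $n$ in the
upper bound, which removes the need to estimate $\E(m^{X_n})$ or products of
these numbers. No result from the literature is used below, not even Theorem
A (see Remark~\ref{r:A}).

The paper is organized as follows.

\smallskip
$\bullet$ Section~\ref{s:identity}: the functions $h_q$ and the one-step identity;

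$\bullet$ Section~\ref{s:ub}: the upper bound in Theorem~\ref{t:main};

$\bullet$ Section~\ref{s:lb}: the lower bound in Theorem~\ref{t:main};

$\bullet$ Section~\ref{s:tails}: Theorems~\ref{t:stable} and~\ref{t:two}.
\smallskip

Notation: $a\wedge b:=\min\{a,b\}$, and the parameters $q$ and $r$ always lie
in $(0,\frac18]$. When $\mu<\infty$, we write
\[
   \delta:=\E[z(X_0)m^{X_0}]=p\mu-(1-p)=\frac{p-p_c}{p_c}.
\]

\section{A one-step identity}\label{s:identity}

We have $h_q(0)=z(0)=-1$ and $z(k)\ge0$ for $k\ge1$. Since $m(1-q)\ge1$, the
function $h_q$ is non-decreasing on $\Z_+$, and $h_q\ge z$ there. In
particular $\E\,h_q(X)$ is well defined in $[-1,\infty]$. Bernoulli's
inequalities $(1-q)^k\ge1-qk$ and $1+qk\le(1+q)^k$ give
\begin{equation}\label{w}
   (1-q^2k^2)^+\le w_q(k)\le(1-q^2)^k,\qquad k\in\Z_+ .
\end{equation}
Moreover, for $q\le r$ and $k\in\Z_+$,
\begin{equation}\label{wdiff}
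   w_q(k)-w_r(k)=\int_q^r u\,k(k+1)(1-u)^{k-1}\,\mathrm{d}u
   \ge\frac{r^2-q^2}2\,k^2(1-r)^k ,
\end{equation}
so that $h_q\ge h_r$.

\begin{lemma}\label{l:identity}
Let $s:=m(1-q)$, and let $X$ be $\Z_+$-valued with $\E(X^2s^X)<\infty$. Put
$G:=\E(s^X)\ge1$ and $\varphi:=\E[z(X)s^X]$. Then
\[
   (1-q)\,\E\,h_q(X')=G^{m-2}\big[\,G\,\E\,h_q(X)+q\,\varphi^2\,\big].
\]
\end{lemma}

\begin{proof}
Let $S:=\xi_1+\cdots+\xi_m$. Formula \eqref{h} gives $h_q(-1)=-1=h_q(0)$, so
the positive part can be dropped: $h_q(X')=h_q(S-1)$. Next,
\[
   z(S-1)=\sum_{i=1}^m z(\xi_i),\qquad
   1+q(S-1)=1+q\xi_1+\frac q{m-1}\sum_{i=2}^m z(\xi_i).
\]
By the first equality and symmetry,
$\E\,h_q(X')=\frac ms\,\E[z(\xi_1)(1+q(S-1))s^S]$. By the second equality and
independence, the last expectation equals
$G^{m-1}\E\,h_q(X)+q\varphi^2G^{m-2}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: upper bound}\label{s:ub}

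The upper bound rests on the following criterion, valid for any initial law.

\begin{proposition}\label{p:ub}
If $\E\,h_q(X_0)\le0$, then $F_\infty\le m^{2-1/(8q)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}: upper bound]
Let $p=p_c+\varepsilon$. By \eqref{w}, $w_q(k)\le1-q^2$ for $k\ge1$, whence
\[
   \E\,h_q(X_0)\le(1-q^2)\,p\mu-(1-p)\le\delta-q^2p_c\mu .
\]
For small $\varepsilon$, Proposition~\ref{p:ub} thus applies with
$q^2=\delta/(p_c\mu)$. This is a constant multiple of $\varepsilon$, and the
second inequality in \eqref{main} follows.
\end{proof}

The proposition is obtained by iterating the next lemma.

\begin{lemma}\label{l:step}
Let $j\ge1$ be an integer, $q:=\frac1{8(j+1)}$ and $r:=\frac1{8j}$. If
$\E\,h_q(X)\le0$, then $\E\,h_r(X')\le0$.
\end{lemma}

\begin{proof}
Put $s:=m(1-r)$, $D:=-\E\,h_r(X)\le1$, and
\[
   a_i:=\E\big[X^i z(X)\,s^X\,{\bf 1}_{\{X\ge1\}}\big]\ge0,\qquad i=0,1,2 .
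\]
Since $\frac{r^2-q^2}2=\frac{4j(2j+1)}{(j+1)^2}\,r^3\ge3r^3$, inequality
\eqref{wdiff} gives $\E\,h_q(X)\ge\E\,h_r(X)+3r^3a_2$. By hypothesis, then,
\[
   0\le 3r^3a_2\le D\le 1 .
\]
In particular $a_2<\infty$, so Lemma~\ref{l:identity} applies with $r$ in
place of $q$. In its notation $\E\,h_r(X)=\varphi+ra_1$, that is,
$\varphi=-D-ra_1\le0$. As $\varphi=a_0-\P(X=0)$, we get $a_0\le1$. The
Cauchy--Schwarz inequality now yields $a_1^2\le a_0a_2\le D/(3r^3)$, and
therefore
\[
   r\varphi^2\le2rD^2+2r^3a_1^2\le\tfrac14D+\tfrac23D\le GD .
\]
By Lemma~\ref{l:identity}, this means $\E\,h_r(X')\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ub}]
Let $j:=\lfloor\frac1{8q}\rfloor\ge1$. Since $q\le\frac1{8j}$, we have
$\E\,h_{1/(8j)}(X_0)\le0$, and $j-1$ applications of Lemma~\ref{l:step} give
$\E\,h_{1/8}(X_{j-1})\le0$. As $h_{1/8}\ge z$, it follows that
$\E(X_{j-1})\le\frac1{m-1}\le1$. By \eqref{sandwich},
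$F_\infty\le m^{1-j}\le m^{2-1/(8q)}$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: lower bound}\label{s:lb}

Here is the criterion in the opposite direction, again for any initial law.

\begin{proposition}\label{p:lb}
There is $q_0>0$, depending only on $m$, with the following property. If
$q\le q_0$ and
\begin{equation}\label{hyp}
   \E\big[z(X_0)\,m^{X_0}(1-q^2X_0^2)^+\big]\ge q^2 ,
\end{equation}
then $F_\infty\ge m^{-7(m+1)q^{-1}\log(1/q)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}: lower bound]
Let $p=p_c+\varepsilon$. The number
$\Lambda:=\E[(X_0^*)^2z(X_0^*)m^{X_0^*}]$ is finite by assumption, and the
left-hand side of \eqref{hyp} is at least $\delta-q^2\Lambda$. So \eqref{hyp}
holds with $q^2=\delta/(1+\Lambda)$. This is a constant multiple of
$\varepsilon$, and the first inequality in \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lb}]
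Let $K:=\lfloor7q^{-1}\log(1/q)\rfloor\ge1/q$. We suppose that
$F_\infty\le m^{-(m+1)K}$, and reach a contradiction when $q$ is small.

\smallskip
\emph{Step 1: a tail bound.} For non-negative $a,x_1,\ldots,x_m$, we have
$(\sum_l x_l-a)^+\ge\sum_l(x_l-a)^+$. Hence
$\E[(X_{n+1}-i)^+]\ge m\,\E[(X_n-i-1)^+]$ for all $n,i\ge0$. Iterating and
using \eqref{sandwich}, we get, for $0\le n\le K$ and $1\le k\le mK$,
\begin{equation}\label{apriori}
   m^{k-1}\,\P(X_n\ge k)\le m^{k-1}\,\E[(X_n-k+1)^+]\le\E(X_{n+k-1})\le2 .
\end{equation}

\emph{Step 2: the capped system.} Define $Y_0:=X_0\wedge K$ and
$Y_{n+1}:=Y_n'\wedge K$. Then $Y_n'\le mK$, and by induction $Y_n'$ is
stochastically smaller than $X_{n+1}$. For $0\le n<K$ and $1\le k\le mK$,
\eqref{apriori} gives
\[
   h_q(k)\,\P(Y_n'=k)\le mk\cdot2k\cdot m^k(1-q)^k\cdot2m^{1-k}
   \le4m^4K^2(1-q)^k .
\]
We sum over at most $mK$ values of $k$. With $B:=4m^5K^3$, this shows that for
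$0\le n<K$,
\begin{equation}\label{loss}
   \E\,h_q(Y_n')\le B,\qquad
   \E\big[h_q(Y_n')\,{\bf 1}_{\{Y_n'>K\}}\big]\le B(1-q)^K .
\end{equation}

\emph{Step 3: growth.} Let $u_n:=[\E\,h_q(Y_n)]^+$. If $n<K$ and $u_n>0$, then
Lemma~\ref{l:identity} gives $u_n\le(1-q)\E\,h_q(Y_n')$. Also, since
$h_q(K)\ge0$, \eqref{loss} gives $\E\,h_q(Y_n')\le u_{n+1}+B(1-q)^K$. Thus,
whether or not $u_n>0$,
\[
   u_n\le(1-q)\,u_{n+1}+B(1-q)^K,\qquad 0\le n<K .
\]
By \eqref{loss} and the monotonicity of $h_q$, we have $u_K\le B$.
Consequently, as $q\to0$,
\[
   u_0\le(K+1)B(1-q)^K\le8m^5K^4\ee^{-qK}=O\big(q^3\log^4(1/q)\big),
\]
with an implied constant depending only on $m$.

On the other hand, $h_q(k\wedge K)\ge z(k)m^k(1-q^2k^2)^+$ for every
$k\in\Z_+$. Indeed, both sides equal $-1$ for $k=0$; for $1\le k\le K$ this is
\eqref{w}; and for $k>K\ge1/q$ the right-hand side vanishes. So \eqref{hyp}
implies $u_0\ge q^2$, which is the desired contradiction.
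\end{proof}

\begin{remark}\label{r:A}
The two propositions contain Theorem A. If $0<p\le p_c$, then
$\E\,h_q(X_0)\le\delta\le0$ for every $q$, so $F_\infty(p)=0$ by
Proposition~\ref{p:ub}. If $p>p_c$, the left-hand side of \eqref{hyp}
increases to $p\mu-(1-p)\in(0,\infty]$ as $q\downarrow0$, so $F_\infty(p)>0$
by Proposition~\ref{p:lb}.
\end{remark}

\section{Proof of Theorems \ref{t:stable} and \ref{t:two}}\label{s:tails}

Assume \eqref{tail}, and put
$b_k:=z(k)m^k\,\P(X_0^*=k)\sim(m-1)c_0\,k^{1-\alpha}$. The expectations in
Propositions~\ref{p:ub} and~\ref{p:lb} are both of the form
\begin{equation}\label{sum}
   p\sum_{k\ge1}b_k\,v(k)-(1-p),
\end{equation}
with $v(k)=w_q(k)$ and $v(k)=(1-q^2k^2)^+$ respectively. By \eqref{w}, in both
cases
\begin{equation}\label{v}
   (1-q^2k^2)^+\le v(k)\le(1+qk)\,\ee^{-qk}\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Here $\mu<\infty$, and \eqref{sum} equals $\delta-p\sum_kb_k(1-v(k))$. By
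\eqref{v}, $1-v(k)\le 1\wedge q^2k^2$ for all $k$, and $1-v(k)\ge1-2/\ee$ for
$k\ge1/q$. Hence there are constants $c_3,c_4>0$ such that for small $q$,
\[
   c_3\,q^{\alpha-2}\le\sum_{k\ge1}b_k(1-v(k))\le c_4\,q^{\alpha-2}\log(1/q).
\]
Take $q=\delta^\gamma$ with $\gamma>0$ fixed, and let $p\downarrow p_c$. If
$\gamma<\nu$, then \eqref{sum} is eventually negative, and
Proposition~\ref{p:ub} applies. If $\gamma>\nu$, then \eqref{sum} is
equivalent to $\delta$, while $q^2=o(\delta)$ because $\nu\ge\frac12$; so
Proposition~\ref{p:lb} applies. Letting $\gamma$ tend to $\nu$ from each side
shows that $\log\log(1/F_\infty(p))\sim\nu\log(1/\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Now $b_k\sim1/(Ck)$, and \eqref{v} gives, as $q\to0$,
\[
   \sum_{k\ge1}b_k\,v(k)=\sum_{k\le1/q}b_k+O(1)\sim\frac{\log(1/q)}C .
\]
Take $q=\ee^{-A/p}$ with $A>0$ fixed. As $p\downarrow0$, \eqref{sum} tends to
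$A/C-1$. For small $p$, Proposition~\ref{p:ub} therefore applies if $A<C$, and
Proposition~\ref{p:lb} applies if $A>C$. Letting $A$ tend to $C$ from each
side shows that $p\log\log(1/F_\infty(p))\to C$.
\end{proof}

\end{document}
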